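\documentclass[reqno,11pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Base sizes for primitive groups with small stabilisers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite primitive permutation group of degree $n$ with nontrivial point stabiliser $H$. Saxl's base-two problem asks when some two-point stabiliser in $G$ is trivial. We give a sufficient condition that applies to every primitive group and involves only $n$ and $|H|$: there is an absolute constant $c>0$ such that if $|H| \leqs n^{c/\log\log n}$, then almost every pair of points is a base for $G$. Apart from the value of $c$, this is best possible. For basic primitive groups, we show that the weaker condition $|H| \leqs n^{c}$ already forces a base of size two. As an application, we deduce that the Burness--Giudici conjecture, which is false in general, holds for all primitive groups in the first range. The main tool is a bound on the number of elements with a large fixed space in an arbitrary irreducible linear group over a finite field.
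\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Let $G \leqs {\rm Sym}(\Omega)$ be a finite transitive group of degree $n$ with point stabiliser $H$. A set of points is a \emph{base} if no nontrivial element of $G$ fixes all of them, and the \emph{base size} $b(G,H)$ is the least size of a base. Thus, if $H \ne 1$, then $b(G,H)=2$ precisely when $H$ has a regular orbit on $\Omega$.

Strong general bounds are known when $G$ is primitive. Seress \cite{Seress} proved that $b(G,H) \leqs 4$ if $G$ is soluble, and Burness \cite{B21} proved that $b(G,H) \leqs 5$ if $H$ is soluble. Pyber's conjecture was settled by Duyan, Halasi and Mar\'oti \cite{DHM}, and Halasi, Liebeck and Mar\'oti \cite{HLM} then established the explicit form
\begin{equation}\label{e:hlm}
b(G,H) \leqs 2\,\frac{\log |G|}{\log n}+24.
\end{equation}

None of these bounds detects the smallest case. In the 1990s, Saxl proposed a classification of the primitive groups with $b(G,H)=2$, and this is one of the motivations for \cite{B21}, where the problem is solved for almost simple groups with soluble stabilisers. Progress has been made one family at a time. See \cite{BGS11,BOW,James} for alternating and sporadic groups, \cite{BGS14,BGS17} for groups of Lie type, \cite{F13,Huang} for diagonal type groups, \cite{BH,F22} for product type groups and twisted wreath products, and \cite{GM,Lee} for some affine groups. The condition $|H|<n$ is necessary for a base of size two, and one expects that a much smaller stabiliser should be sufficient. But \eqref{e:hlm} only gives $b(G,H) \leqs 26$, however small $H$ may be.

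In this paper we prove a criterion of this kind for all primitive groups. Write $\PP(G,2)$ for the proportion of ordered pairs of points that form a base.

\begin{theorem}\label{t:main}
There is an absolute constant $c>0$ with the following property. If $G$ is a finite primitive group of degree $n$ with point stabiliser $H \ne 1$, and
\[
|H| \leqs n^{c/\log\log n},
\]
then $b(G,H)=2$. Moreover, $\PP(G,2) \geqs 1-1/\log n$.
\end{theorem}

The probabilistic conclusion is best possible, up to the value of $c$. Indeed, there are primitive groups with $|H| = n^{(1+o(1))/\log\log n}$ and $\PP(G,2) \to 0$ (see Remark \ref{r:sharp}). These examples preserve a product structure on $\Omega$ with many factors. Our second theorem removes the $\log\log n$ term for the three families that contain all the \emph{basic} groups, which are the primitive groups preserving no product structure (see \cite[Chapter 4]{Cam}).

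\begin{theorem}\label{t:basic}
There is an absolute constant $\delta>0$ with the following property. Let $G$ be a finite primitive group of degree $n$ with point stabiliser $H \ne 1$. Assume that $G$ is almost simple, or of diagonal type, or an affine group $V{:}H$ with $H$ a primitive linear group. If
\[
|G| \leqs n^{1+\delta},
\]
then $b(G,H)=2$. Moreover, $\PP(G,2)>1/2$, except possibly when the socle of $G$ is $A_m$ and $\Omega$ is a set of partitions of $\{1,\ldots,m\}$.
\end{theorem}

Here $\delta$ cannot be larger than $1/2$ (see Remark \ref{r:sharp}). For groups of diagonal type, and for those with an alternating socle, the existence of a base of size two in Theorem \ref{t:basic} can also be read off from \cite{F13,Huang} and \cite{BGS11,James}.

If $b(G,H)=2$, then the \emph{Saxl graph} of $G$ has vertex set $\Omega$ and its edges are the bases of size two. Burness and Giudici \cite{BG} conjectured that any two vertices have a common neighbour when $G$ is primitive, and Rizzoli and Thomas \cite{RT} have recently shown that this is false. The following immediate consequence of Theorem \ref{t:main} shows that a counterexample must have a large stabiliser.

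\begin{corol}\label{c:saxl}
If $G$ satisfies the hypotheses of Theorem \ref{t:main}, then every set of fewer than $\log n$ vertices in the Saxl graph of $G$ has a common neighbour.
\end{corol}

The probabilistic method of Liebeck and Shalev \cite{LS99} reduces these results to an estimate on the number of elements of $H$ with many fixed points. The point is that this number can be bounded in terms of $|H|$ alone. For linear groups, the statement is as follows.

\begin{theorem}\label{t:count}
There is an absolute constant $C$ with the following property. Let $V$ be a vector space of dimension $d$ over a finite field and let $H \leqs \GL(V)$ be irreducible. Let $k$ be the largest number of summands in a decomposition $V=W_1 \oplus \cdots \oplus W_k$ whose summands are nonzero and permuted by $H$. Then for all $s \geqs 0$,
\[
|\{h \in H \,:\, \operatorname{codim} C_V(h) \leqs s\}| \leqs |H|^{C(s/d)\log (2k)}.
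\]
\end{theorem}

In particular, the bound is $|H|^{Cs/d}$ when $H$ is primitive. The group $C_2 \wr C_k$ shows that the logarithm is needed in general. We apply Theorem \ref{t:count} to affine groups, and also to the maximal subgroups of the classical groups, where it takes the place of a case-by-case analysis of Aschbacher's collections.

The proof of Theorem \ref{t:count} draws on several earlier ideas. Lemma \ref{l:karger} combines the measuring argument of Chermak and Delgado \cite{CD} with the contraction argument used by Karger and Stein \cite{KS} to count small cuts in a graph. (For related estimates in permutation groups of large minimal degree, see Kempe, Pyber and Shalev \cite{KPS}.) For primitive linear groups, we bound fixed spaces by generating a normal subgroup with few conjugates, as in \cite{GM,HLS}, and we control the number of conjugates with the covering theorem of Liebeck and Shalev \cite{LS01}.

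Our proofs use the Classification of Finite Simple Groups, and we have not computed the constants. We also stress that Theorems \ref{t:main} and \ref{t:basic} are sufficient conditions, not a solution to Saxl's problem. In particular, we have been unable to decide whether $|G| \leqs n^{1+\delta}$ implies $b(G,H) \leqs 2$ for \emph{all} primitive groups (see Remark \ref{r:wreath}).

\medskip

\noindent \textbf{Notation.} Logarithms are to base $2$, apart from the natural logarithm $\ln$. We write $[g,h]=g^{-1}g^h$. For a primitive group $G$ of degree $n$ with stabiliser $H \ne 1$, we set
\[
\e = \e(G) = \frac{\log |H|}{\log n},
\]
noting that $n \geqs 2^{1/\e}$. The symbols $c_1, c_2, \ldots$ denote positive absolute constants, and a quantity is \emph{large} (or \emph{small}) if it is greater (or less) than a suitable positive absolute constant.

\medskip

\noindent \textbf{Organisation.} Section \ref{s:prel} contains the probabilistic set-up and the counting lemmas. In Section \ref{s:aff} we prove Theorem \ref{t:count} and handle the affine groups. Diagonal type groups and twisted wreath products are treated in Section \ref{s:diag}, and almost simple groups in Section \ref{s:as}. The proofs of Theorems \ref{t:main} and \ref{t:basic} are completed in Section \ref{s:main}.

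\section{Preliminaries}\label{s:prel}

\subsection{Bases}

By a \emph{norm} on a group we mean a non-negative real function such that $\|1\|=0$, $\|g^{-1}\|=\|g^h\|=\|g\|$ and $\|gh\| \leqs \|g\|+\|h\|$ for all $g,h$. Note that $\|[g,h]\| \leqs 2\|g\|$.

Let $G$ be a finite primitive group of degree $n$ with stabiliser $H \ne 1$. The socle $B$ of $G$ is transitive, and we define a norm on $G$ by setting
\[
\|g\| = \log |B:C_B(g)|.
\]
Let $\beta(r)$ be the number of elements of prime order in $H$ with norm at most $r$. We will be interested in the condition
\begin{equation}\label{e:star}
\beta(r) \leqs 2^{r/4} \quad \mbox{for all } r \geqs 0.
\end{equation}

\begin{lem}\label{l:prob}
Suppose \eqref{e:star} holds and $\|x\| \geqs r_0$ for all $x \in H$ of prime order. Then
\[
1-\PP(G,2) \leqs 6 \cdot 2^{-r_0/2}.
\]
\end{lem}

\begin{proof}
We bound the probability that a random point is fixed by some $x \in H$ of prime order. Since $B$ is transitive, the proportion of points fixed by $x$ is
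\[
\frac{|x^B \cap H|}{|x^B|} \leqs \beta(\|x\|)\,2^{-\|x\|} \leqs 2^{-3\|x\|/4}.
\]
Grouping the elements according to the integer $r=\lceil \|x\| \rceil$, we obtain
\[
1-\PP(G,2) \leqs \sum_{r \geqs r_0} 2^{r/4}\, 2^{-3(r-1)/4} \leqs 6 \cdot 2^{-r_0/2}. \qedhere
\]
\end{proof}

\begin{lem}\label{l:min}
Let $1 \ne x \in H$ and suppose $M=\la x^H \ra$ is generated by $t$ conjugates of $x$. Then $\|x\| \geqs (\log n)/t$. In particular, $\|x\| \geqs 1/\e$.
\end{lem}

\begin{proof}
The subgroup $C_B(M)$ is normalised by $H$. If it is not contained in $H$, then $G=C_B(M)H$ normalises $M$, which is impossible since $H$ is core-free. Therefore
\[
n = |B:B \cap H| \leqs |B:C_B(M)| \leqs |B:C_B(x)|^t.
\]
For the final claim, note that we can take $t$ to be at most the length of a longest chain of subgroups in $M$, and this is at most $\log |H|$.
\end{proof}

\subsection{Counting elements of small norm}

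\begin{lem}\label{l:series}
Let $K = K_0 \geqs K_1 \geqs \cdots \geqs K_t=1$ be a chain of subgroups of a finite group with a norm, and let $r \geqs 0$. Let $n_i$ be the number of right cosets of $K_{i+1}$ in $K_i$ that contain an element of norm at most $2r$. Then $K$ has at most $\prod_i n_i$ elements of norm at most $r$.
\end{lem}

\begin{proof}
If $x$ and $y$ have norm at most $r$ and $K_ix=K_iy$, then $yx^{-1} \in K_i$ has norm at most $2r$. So the elements of norm at most $r$ in a given coset of $K_i$ lie in at most $n_i$ cosets of $K_{i+1}$, and the result follows.
\end{proof}

\begin{lem}\label{l:karger}
Let $K_1, \ldots, K_k$ be subgroups of a finite group $K$ with trivial intersection. Suppose a group $\Lambda$ acts on $K$ by automorphisms and acts transitively on $\{1,\ldots,k\}$, with $K_i^{\lambda}=K_{i^{\lambda}}$ for all $i$ and all $\lambda \in \Lambda$. Set $\sigma(g)=|\{i \,:\, g \notin K_i\}|$. Then for all $s \geqs 0$,
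\[
|\{g \in K \,:\, \sigma(g) \leqs s\}| \leqs |K|^{3(s/k)\log(2k)}.
\]
In particular, a transitive group $K$ of degree $k$ has at most this many elements that move at most $s$ points.
\end{lem}

\begin{proof}
Set $\rho=(\log|K|)/k$. For $S \subseteq \{1,\ldots,k\}$, let $K^S=\bigcap_{i \notin S}K_i$ and $f(S)=\log|K^S|-\rho|S|$. Since $K^SK^{S'} \subseteq K^{S \cup S'}$ and $K^S \cap K^{S'}=K^{S \cap S'}$, we have
\[
f(S \cup S')+f(S \cap S') \geqs f(S)+f(S').
\]
So the union of all the sets at which $f$ is maximal is another such set. This union is $\Lambda$-invariant, so it is either empty or $\{1,\ldots,k\}$, and $f$ vanishes on both of these sets. Hence
\begin{equation}\label{e:cd}
\log |K^S| \leqs \rho|S| \quad \mbox{for all } S.
\end{equation}

Put $a=\rho s$, and for a subgroup $A \leqs K$ let $\nu(A)$ be the number of $g \in A$ with $\sigma(g) \leqs s$. If $g \ne 1$ then $\sigma(g) \geqs 1$, and $\rho\,\sigma(g) \geqs 1$ by \eqref{e:cd}. So $\nu(K)=1$ unless $s \geqs 1$ and $a \geqs 1$, which we now assume.

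Suppose $x=\log|A| \geqs 3a$ and let $S=\{i \,:\, A \not\leqs K_i\}$. Then $A \leqs K^S$, so $|S| \geqs x/\rho$. Each element counted by $\nu(A)$ lies in $K_i$ for at least $|S|-s$ indices $i \in S$. Therefore, for some $i \in S$,
\[
\nu(A \cap K_i) \geqs (1-s/|S|)\,\nu(A) \geqs (1-a/x)\,\nu(A) \geqs \exp(-3a/2x)\,\nu(A).
\]
Moreover, $\log|A \cap K_i| \leqs x-1$. Starting with $A=K$, we repeat this step until we reach a subgroup of order less than $2^{3a}$. The values of $x$ that we use lie in the interval $[3a,\rho k]$ and differ from each other by at least $1$. So if there are any such values, then the sum of their reciprocals is at most $\ln(\rho k/(3a-1)) \leqs \ln k$. We conclude that
\[
\nu(K) \leqs 2^{3a}k^{3a/2} \leqs (2k)^{3a} = |K|^{3(s/k)\log(2k)}. \qedhere
\]
\end{proof}

\subsection{Simple groups}

Let $T$ be a nonabelian finite simple group. We will use the standard facts that $T$ is $2$-generated, and that $\Out(T)$ is soluble of order $O(\log|T|)$. Define a norm $w$ on $\Aut(T)$ by
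\[
w(g)=\log|T:C_T(g)|,
\]
so $w(g) \geqs 1$ for $g \ne 1$. If $T=\la u,v \ra$ then $w(u)+w(v) \geqs \log|T|$, and thus
\begin{equation}\label{e:big}
w(y) \geqs \tfrac{1}{2}\log|T| \quad \mbox{for some } y \in T.
\end{equation}
We also need the following theorem of Liebeck and Shalev \cite[Theorem 1.1]{LS01}.

\begin{thm}\label{t:ls}
There is an absolute constant $c_1 \geqs 1$ such that if $S$ is a normal subset of $T$ with $|S|>1$, then $T=S^m$ for some $m \leqs c_1\log|T|/\log|S|$.
\end{thm}

\begin{lem}\label{l:simple}
The following hold.
\begin{itemize}
\item[{\rm (i)}] If $1 \ne g \in \Aut(T)$, then each element of $T$ is a product of at most $c_1\log|T|/w(g)$ $T$-conjugates of commutators $[g,y]$ with $y \in T$.
\item[{\rm (ii)}] For $x \geqs 0$, at most $2^{8c_1x}$ elements $g \in \Aut(T)$ satisfy $w(g) \leqs x$.
\end{itemize}
\end{lem}

\begin{proof}
There are $2^{w(g)}$ commutators $[g,y]$, so (i) follows by applying Theorem \ref{t:ls} to the union of their conjugacy classes.

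For (ii), let $S=\{y \in T \,:\, w(y) \leqs 2x\}$. If $|S|>1$, then Theorem \ref{t:ls} and \eqref{e:big} give
\[
\tfrac{1}{2}\log|T| \leqs 2x \cdot c_1\log|T|/\log|S|.
\]
So $\log|S| \leqs 4c_1x$ in all cases. Write $T=\la u,v \ra$. An automorphism $g$ is determined by the pair $([u,g],[v,g])$, and this pair lies in $S \times S$ when $w(g) \leqs x$.
\end{proof}

\begin{lem}\label{l:tuples}
There is an absolute constant $c_2 \geqs 2$ such that for all $m \geqs 1$ and $x>0$, the number of tuples $(g_1,\ldots,g_m) \in \Aut(T)^m$ with $\sum_i w(g_i) \leqs x$ is at most $(c_2\max\{1,m/x\})^x$.
\end{lem}

\begin{proof}
At most $x$ of the $g_i$ are nontrivial, so there are at most $(3\max\{1,m/x\})^x$ choices for their positions. The positive integers $\lceil w(g_i) \rceil$ in these positions have sum at most $2x$, so they can be chosen in at most $2^{2x}$ ways. Given these integers, Lemma \ref{l:simple}(ii) leaves at most $2^{16c_1x}$ possibilities for the tuple.
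\end{proof}

\section{Affine groups}\label{s:aff}

For a finite vector space $W$ and $g \in \GL(W)$, we set $\|g\|_W=\log|W:C_W(g)|$. This is a norm on $\GL(W)$. If $g_1,\ldots,g_t$ generate a group with no nonzero fixed vector, then $\sum_i\|g_i\|_W \geqs \log|W|$.

\begin{lem}\label{l:prim}
Let $L \leqs \GL(W)$ be irreducible and primitive, let $1 \ne g \in L$ and set $\omega=\log|W|$ and $c_3=1/(16c_1)$.
\begin{itemize}
\item[{\rm (i)}] If $g$ normalises a component $X$ of $L$ and induces the automorphism $\bar{g}$ on $T=X/Z(X)$, then $\|g\|_W \geqs c_3\,\omega\, w(\bar{g})/\log|T|$.
\item[{\rm (ii)}] If $g$ does not normalise every component of $L$, then $\|g\|_W \geqs c_3\omega$.
\item[{\rm (iii)}] If $g$ centralises every component of $L$, then $\|g\|_W \geqs c_3\omega$.
\end{itemize}
\end{lem}

\begin{proof}
By Clifford's theorem, $W$ is a homogeneous module for every normal subgroup of $L$. Since a component $X$ is normal in the layer $E(L)$, it follows that $C_W(X)=0$. Also note that any elements of $X$ that generate $X/Z(X)$ also generate $X$, since $X$ is perfect.

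In (i) we may assume $\bar{g} \ne 1$. By applying Lemma \ref{l:simple}(i) to two generators of $T$, we see that $X$ is generated by at most $2c_1\log|T|/w(\bar{g})$ conjugates of commutators $[g,y]$ with $y \in X$. Each of these has norm at most $2\|g\|_W$, and (i) follows.

For (ii), suppose $X^g \ne X$. Then $X^g$ centralises $X$, so $[[g,y],z]=[y,z]$ for all $y,z \in X$. Therefore, every commutator in $X$ has norm at most $4\|g\|_W$. By \eqref{e:big} and Lemma \ref{l:simple}(i), the group $X$ is generated by at most $4c_1$ commutators, whence $\omega \leqs 16c_1\|g\|_W$.

Finally, consider (iii). Let $A$ be maximal among the abelian normal subgroups of $L$. By homogeneity, every nontrivial element of $A$ has norm $\omega$. So we may assume that $g \in L_0=C_L(A)$, since otherwise some $[g,a]$ with $a \in A$ is a nontrivial element of $A$. Every abelian normal subgroup of $L$ that lies in $L_0$ is contained in $A$. In particular, the Fitting subgroup $F$ of $L_0$ has centre $A$. If $F$ has class $j \geqs 3$, then the term $\gamma_{j-1}(F)$ of its lower central series is abelian, hence central in $F$, which is absurd. Thus $F' \leqs A$.

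If $g$ centralises $F$, then it centralises the generalised Fitting subgroup of $L_0$, so $g \in Z(F)=A$. Otherwise, $z=[g,y]$ is a nontrivial element of $F$ for some $y \in F$. Then either $z \in A$, or $[z,y']$ is a nontrivial element of $A$ for some $y' \in F$. In every case, $\omega \leqs 4\|g\|_W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:count}]
Write $\|h\|=\|h\|_V$. We need to show that the number of $h \in H$ with $\|h\| \leqs r$ is at most
\begin{equation}\label{e:goal}
|H|^{Cr\log(2k)/\log|V|}.
\end{equation}
We may assume $r>0$. Fix a decomposition $V=W_1 \oplus \cdots \oplus W_k$ as in the statement and set $\omega=\log|W_1|$, so $\log|V|=k\omega$. The group $H$ permutes the summands transitively. By the maximality of $k$, the group $L_j$ induced on $W_j$ by its stabiliser is irreducible and primitive.

Let $N_0$ be the group of elements in $H$ that fix every $W_j$ and normalise each component of every $L_j$. Let $N_1$ be the subgroup of $N_0$ centralising all of these components. Both subgroups are normal in $H$. We will apply Lemma \ref{l:series} to the chain $H \geqs N_0 \geqs N_1 \geqs 1$. So we set $R=2r$ and we count the elements in each of the three factors that have a representative of norm at most $R$. Observe that $\|h\|$ is a sum of contributions from the cycles of $h$ on the summands, and a cycle of length $u \geqs 2$ contributes at least $(u-1)\omega \geqs u\omega/2$.

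\smallskip

\noindent \emph{Step 1. The factors $H/N_0$ and $N_1$.} First take $K=H/N_0$, and let $K_j$ be the image of the subgroup that fixes $W_j$ and normalises each component of $L_j$. By Lemma \ref{l:prim}(ii) and the previous observation, $\sigma(N_0h) \leqs \|h\|/(c_3\omega)$ for all $h \in H$, in the notation of Lemma \ref{l:karger}. Next take $K=N_1$ and $K_j=C_{N_1}(W_j)$. Here Lemma \ref{l:prim}(iii) gives $\sigma(h) \leqs \|h\|/(c_3\omega)$ for all $h \in N_1$. In both cases Lemma \ref{l:karger} applies, with $\Lambda=H$ acting by conjugation, and the number we seek is at most
\[
|H|^{3R\log(2k)/(c_3\log|V|)}.
\]

\noindent \emph{Step 2. The factor $D=N_0/N_1$.} The group induced by $N_0$ on $W_j$ is normal in $L_j$, so it either contains or centralises each component of $L_j$. Let $I$ be the set of pairs $i=(j,X)$, where $X$ is a component of $L_j$ contained in this induced group, and put $T_i=X/Z(X)$. Then $D$ embeds in $\prod_{i \in I}\Aut(T_i)$, and its projection to the $i$-th factor contains $T_i$.

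Since each $\Out(T_i)$ is soluble, the last term of the derived series of $D$ is a subdirect subgroup of $\prod_i T_i$. By Scott's lemma \cite[p.328]{Scott}, it is a direct product of full diagonal subgroups, which we call \emph{strips}, whose supports partition $I$. Each strip $S$ is normalised by $D$ and projects isomorphically onto $T_i$ for every $i$ in its support. Consequently, an element of $D$ is determined by the automorphisms it induces on the strips. For $h \in N_0$, let $w_S(h)$ and $w_i(h)$ be the values of $w$ on the automorphisms of $S$ and $T_i$ induced by $h$. These two numbers are equal when $i$ is in the support of $S$.

The group $H$ permutes the strips. Let $\mathcal{O}$ be an orbit, comprising $m$ strips isomorphic to $T$, and let $J \subseteq I$ be the union of their supports. By transitivity, $J$ contains the same number $u$ of pairs $(j,X)$ for each $j$, and every strip in $\mathcal{O}$ has support of size $uk/m$. If $h \in N_0$ and $\|h\| \leqs R$, then Lemma \ref{l:prim}(i) gives
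\[
\frac{uk}{m}\sum_{S \in \mathcal{O}}w_S(h) = \sum_{i \in J}w_i(h) \leqs u\sum_{j=1}^k\frac{\|h\|_{W_j}\log|T|}{c_3\omega} \leqs \frac{uR\log|T|}{c_3\omega}.
\]
In other words,
\[
\sum_{S \in \mathcal{O}}w_S(h) \leqs x_{\mathcal{O}}, \quad \mbox{where } x_{\mathcal{O}}=\frac{R\,m\log|T|}{c_3\log|V|}.
\]
If $R<c_3\omega/\log|T|$, then Lemma \ref{l:prim}(i) shows that $h$ centralises every strip in $\mathcal{O}$. Otherwise $m/x_{\mathcal{O}} \leqs k$ and we can apply Lemma \ref{l:tuples}. Either way, there are at most $(c_2k)^{x_{\mathcal{O}}}$ possibilities for the action of $h$ on these strips. The product of all the strips is a subgroup of $D$, so $\sum_{\mathcal{O}}x_{\mathcal{O}} \leqs R\log|H|/(c_3\log|V|)$. Therefore, the number we seek for the factor $D$ is at most
\[
|H|^{R\log(c_2k)/(c_3\log|V|)}.
\]

Multiplying the three bounds gives \eqref{e:goal}, for a suitable absolute constant $C$.
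\end{proof}

\begin{prop}\label{p:aff}
Let $G=V{:}H$ be a primitive affine group with $H \ne 1$, and define $C$ and $k$ as in Theorem \ref{t:count}. If $C\e\log(2k) \leqs 1/4$, then $1-\PP(G,2) \leqs 6 \cdot 2^{-1/2\e}$.
\end{prop}

\begin{proof}
Here $B=V$ and $n=|V|$, so \eqref{e:goal} gives $\beta(r) \leqs 2^{C\e r\log(2k)} \leqs 2^{r/4}$. Now apply Lemmas \ref{l:prob} and \ref{l:min}.
\end{proof}

\section{Diagonal type groups and twisted wreath products}\label{s:diag}

In this section, the socle of $G$ is $B=T^m$, where $T$ is a nonabelian simple group and $m \geqs 2$. Let $P \leqs S_m$ be the group induced by $H$ on the simple factors of $B$, and let $N$ be the kernel of this action. We consider the following two families in the O'Nan--Scott theorem (see \cite{LPS}).
\begin{itemize}
\item[{\rm (a)}] $G$ is a twisted wreath product. Here $n=|T|^m$, $P$ is transitive and $N=1$.
\item[{\rm (b)}] $G$ is of diagonal type (the case $k=1$), or $G$ has a product action with $k \geqs 2$ factors of diagonal type. Here $m=k\ell$ with $\ell \geqs 2$, $n=|T|^{k(\ell-1)}$ and $H \cap B \cong T^k$. We have $N \leqs \Aut(T)^k$, with each coordinate acting diagonally on $\ell$ of the simple factors. If $\ell \geqs 3$ then $P$ is transitive, and it is primitive when $k=1$.
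\end{itemize}

We will use the following bound of Mar\'oti \cite[Corollary 1.1]{Mar}: a primitive group of degree $m$ that does not contain $A_m$ has order less than $50m^{\sqrt{m}}$. Together with Lemma \ref{l:karger}, it implies that the number of elements in such a group moving at most $s$ points is at most
\begin{equation}\label{e:primcount}
2^{\eta(m)s}, \quad \mbox{where } \eta(m) \to 0 \mbox{ as } m \to \infty.
\end{equation}

\begin{prop}\label{p:diag}
Let $G$ be as in {\rm (a)} or {\rm (b)}. Suppose that either $\e\log\log n$ is small, or $G$ is of diagonal type and $\e$ is small. Then $1-\PP(G,2) \leqs 6 \cdot 2^{-1/2\e}$.
\end{prop}

\begin{proof}
By Lemmas \ref{l:prob} and \ref{l:min}, it suffices to verify \eqref{e:star}. We may assume $r>0$, and we apply Lemma \ref{l:series} to the chain $H \geqs N \geqs 1$. In case (b) we have $|T|^k \leqs |H| \leqs |T|^{\e k\ell}$, so $\ell \geqs 1/\e$ is large. In particular, $P$ is transitive in both cases. Also note that $2m \leqs \log n \leqs m\log|T|$.

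In case (b), the element $(g_1,\ldots,g_k) \in N$ has norm $\ell\sum_i w(g_i)$. So by Lemma \ref{l:tuples}, the number of elements in $N$ of norm at most $2r$ is at most
\begin{equation}\label{e:ker}
(c_2k)^{2r/\ell} \leqs 2^{2\e r\log(c_2k)}.
\end{equation}
(If $2r/\ell<1$, then the identity is the only such element.)

If $h \in H$ moves $s$ of the simple factors, then $\|h\| \geqs (s/2)\log|T|$. So an element of norm at most $2r$ moves at most $s=4r/\log|T|$ factors. By Lemma \ref{l:karger}, the number of possibilities for its image in $P$ is at most
\begin{equation}\label{e:top}
|H|^{3(s/m)\log(2m)} \leqs 2^{12\e r\log(2m)}.
\end{equation}
If $\e\log\log n$ is small, then \eqref{e:ker} and \eqref{e:top} give \eqref{e:star}.

Now assume $k=1$ in case (b) and $\e$ is small, so $P$ is primitive of large degree $\ell$. The bound in \eqref{e:ker} is at most $2^{r/8}$, and it remains to show that at most $2^{r/8}$ elements of $P$ move at most $s$ points. This follows from \eqref{e:primcount} if $P$ does not contain $A_{\ell}$. Otherwise $\ell!/2 \leqs |T|^{\e\ell}$, so $\log\ell \leqs 2\e\log|T|$ and the number of such elements is at most $\ell^{2s} \leqs 2^{16\e r}$.
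\end{proof}

\section{Almost simple groups}\label{s:as}

Let $G$ be an almost simple primitive group with socle $T$. Set $H_0=H \cap T$, which is nontrivial (see \cite{LPS}), and put
\[
\e_0=\frac{\log|H_0|}{\log n} \leqs \e.
\]
We say that $G$ is of \emph{partition type} if $T=A_m$ and $\Omega$ is a set of partitions of $\{1,\ldots,m\}$ into parts of equal size. Working with $\e_0$, rather than $\e$, will be useful when we come to product actions.

\begin{prop}\label{p:as}
There is an absolute constant $c_4>0$ such that if $\e_0$ is small and $G$ is not of partition type, then $1-\PP(G,2) \leqs 2^{-c_4/\e_0}$.
\end{prop}

\begin{proof}
Since $\log|T| \geqs \log n \geqs 1/\e_0$, the group $T$ is large. In particular, it is not sporadic. By Lemma \ref{l:prob}, it is enough to establish \eqref{e:star}, and to show that $\e_0\|x\|$ is bounded below by a positive absolute constant for all $x \in H$ of prime order.

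\smallskip

\noindent \emph{Case 1. $T=A_m$.} If $H$ is intransitive on $\{1,\ldots,m\}$ then $n \leqs 2^m$ and $\e_0 \geqs 1$. Since $G$ is not of partition type, it follows that $H$ is primitive on $\{1,\ldots,m\}$. If $x \in H$ has prime order $p$ and moves $s=pa$ points, then
\[
2|x^T| \geqs \frac{m!}{(m-s)!\,p^a\,a!} \geqs \left(\frac{\sqrt{m}}{4}\right)^s.
\]
As $m$ is large, this gives $\|x\| \geqs s$, and thus \eqref{e:star} follows from \eqref{e:primcount}. In addition, $\log|H| \leqs 2\log|H_0|$, so $\|x\| \geqs 1/2\e_0$ by Lemma \ref{l:min}.

\smallskip

\noindent \emph{Case 2. $T$ is a classical group of large dimension.} Let $V$ be the natural module, of dimension $d$ over the field $F$ of order $Q$ and characteristic $p$. Then $G \leqs {\rm P\Gamma L}(V)$, unless $T={\rm PSL}(V)$ and $G$ contains elements that act as correlations on the set of subspaces of $V$. Let $\hat{H}$ be the full preimage of $H \cap {\rm P\Gamma L}(V)$ in ${\rm \Gamma L}(V)$.

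We claim that $\hat{H}$ is irreducible on $V$, viewed as a vector space over $\mathbb{F}_p$. Since $\hat{H}$ contains $F^{\times}$, any invariant subspace $U$ is an $F$-subspace. Suppose $0<U<V$. Then $H$ stabilises $U$, or $T={\rm PSL}(V)$ and $H$ stabilises a set of two subspaces containing $U$. By maximality, $H$ is the full stabiliser of this object. There are at most $4Q^{d^2/4}$ subspaces of each dimension, while $|T| \geqs Q^{d^2/2-O(d)}$ in all cases and $|{\rm PSL}(V)| \geqs Q^{d^2-O(d)}$. Hence $n \leqs |T|^{2/3}$ and $\e_0 \geqs 1/2$, a contradiction.

Let $V=W_1 \oplus \cdots \oplus W_k$ be a decomposition over $\mathbb{F}_p$ as in Theorem \ref{t:count}, for the group $\hat{H}$. Then each $W_j$ is an $F$-subspace. Indeed, let $A$ be the stabiliser of $W_j$ in $F^{\times}$ and let $E$ be the subfield generated by $A$. The $F$-span of $W_j$ is a direct sum of $|F^{\times}:A|$ summands, so $|F^{\times}:E^{\times}| \leqs |F^{\times}:A| \leqs [F:E]$, which forces $E=F$. It follows that $k \leqs d$ and
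\[
\log|\hat{H}| \leqs (d^2/k)\log Q+d\log d+\log\log Q.
\]
On the other hand, $|\hat{H}| \leqs Q\,|H_0|\,|\Out(T)|$ and thus
\[
\log|\hat{H}| \leqs (\e_0+o(1))\,d^2\log Q
\]
as $d \to \infty$, uniformly in $Q$. Fix $\eta>0$ and choose $k_0$ such that $\log(2k)/k \leqs \eta/2$ for all $k>k_0$. Using the first bound when $k>k_0$ and the second when $k \leqs k_0$, we deduce that
\begin{equation}\label{e:eta}
\log|\hat{H}| \cdot \log(2k) \leqs \eta\, d^2\log Q,
\end{equation}
provided $d$ is large enough and $\e_0$ is small enough in terms of $\eta$.

For $x \in \PGL(V)$, let $\nu(x)$ be the codimension of a largest eigenspace of a lift of $x$, over the algebraic closure of $F$. The standard bounds on class sizes (see \cite[Lemma 3.4]{LS99} and \cite[Section 3]{Bur2}) provide an absolute constant $c_5>0$ such that every $x \in \Aut(T)$ of prime order satisfies
\begin{equation}\label{e:class}
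\|x\| \geqs \left\{\begin{array}{ll}
c_5\,\nu(x)\,d\log Q & \mbox{if $x \in \PGL(V)$} \\
c_5\,d^2\log Q & \mbox{otherwise.}
\end{array}\right.
\end{equation}
We take $\eta=c_5/(16C)$, where $C \geqs 1$ is the constant in Theorem \ref{t:count}.

If $r \geqs \frac{1}{2}c_5d^2\log Q$, then \eqref{e:eta} gives $\beta(r) \leqs |H| \leqs 2|\hat{H}| \leqs 2^{r/4}$. Now assume $r$ is smaller than this, and set $s=r/(c_5d\log Q)<d/2$. By \eqref{e:class}, each element $x$ counted by $\beta(r)$ lies in $\PGL(V)$ and has $\nu(x) \leqs s$. An eigenvalue of geometric multiplicity greater than $d/2$ belongs to $F$, so $x$ has a lift in $\hat{H}$ whose fixed space has codimension at most $s$ over $F$. By Theorem \ref{t:count} (applied over $\mathbb{F}_p$) and \eqref{e:eta},
\[
\beta(r) \leqs |\hat{H}|^{C(s/d)\log(2k)} \leqs 2^{C\eta r/c_5} \leqs 2^{r/4}.
\]
This proves \eqref{e:star}.

Finally, let $x \in H$ have prime order. If $x \notin \PGL(V)$, then $\|x\| \geqs c_5\log|T| \geqs c_5/\e_0$ by \eqref{e:class}. Now suppose $x \in \PGL(V)$. The group $(G \cap \PGL(V))/T$ is either cyclic or of order at most $8$ (see \cite[Chapter 2]{KL}). So the image of $\la x^H \ra$ in this group has prime order, or order at most $8$. Therefore, every chain of subgroups in $\la x^H \ra$ has length at most $\log|H_0|+3 \leqs 4\log|H_0|$, and Lemma \ref{l:min} gives $\|x\| \geqs 1/4\e_0$.

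\smallskip

\noindent \emph{Case 3. The remaining groups of Lie type.} Here the rank of $T$ is bounded by an absolute constant. So there is an absolute constant $c_6>0$ such that every proper subgroup of $T$ has index at least $|T|^{c_6}$ (see \cite[Section 5.3]{KL}). In particular, $\|x\| \geqs c_6\log|T| \geqs c_6/\e_0$ for all $1 \ne x \in H$. Since $\e_0$ is small and $T$ is large, we also have
\[
|H| \leqs |T|^{\e_0}|\Out(T)| \leqs |T|^{c_6/4},
\]
and \eqref{e:star} follows.
\end{proof}

\begin{lem}\label{l:part}
Suppose $G$ is of partition type and $\e_0$ is small. Then $b(G,H)=2$ and $\e_0\log\log n \geqs 1/4$.
\end{lem}

\begin{proof}
Write $m=ab$ and $H=(S_a \wr S_b) \cap G$, noting that $m$ is large and $n \leqs b^m$. If $a=2$ then $|H_0| \geqs b! \geqs n^{1/3}$. If $b \leqs a+7$, then $|H_0| \geqs (a!)^b/2 \geqs n^{1/2}$. So we must have $a \geqs 3$ and $b \geqs a+8$. By a theorem of James \cite{James}, $S_{ab}$ has a base of size two in this action whenever $a \geqs 3$ and $b \geqs \max\{8,a+3\}$, and thus $b(G,H)=2$.

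Next observe that $|H_0| \geqs 2^{m/2-1}$ and $n \leqs m^m$, so $\e_0 \geqs 1/(3\log m)$. In addition, $n \geqs |T|^{1/2} \geqs 2^{m}$, so $\log\log n \geqs \log m$ and the second claim follows.
\end{proof}

\section{Proofs of Theorems \ref{t:main} and \ref{t:basic}}\label{s:main}

\begin{proof}[Proof of Theorem \ref{t:basic}]
The hypothesis states that $\e \leqs \delta$. If $\delta$ is small, then Proposition \ref{p:aff} (with $k=1$), Proposition \ref{p:diag} and Proposition \ref{p:as} show that $\PP(G,2)>1/2$ unless $G$ is of partition type. In the latter case, we apply Lemma \ref{l:part}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Here $\e\log\log n \leqs c$, where we are free to take $c$ small. Since $\e \geqs 1/\log n$, it follows that $n$ is large and $\e$ is small. Moreover,
\begin{equation}\label{e:logn}
\log n \leqs 2^{c/\e}.
\end{equation}
So it suffices to show that $1-\PP(G,2) \leqs 2^{-c_7/\e}$ for an absolute constant $c_7>0$ that does not depend on $c$.

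If $G$ is affine, then $k \leqs \log n$ in Proposition \ref{p:aff} and the required bound follows. The groups in Section \ref{s:diag} are covered by Proposition \ref{p:diag}. So by the O'Nan--Scott theorem \cite{LPS}, we may assume that $\Omega=\Gamma^k$ with $k \geqs 1$ and
\[
T^k \leqs G \leqs L \wr S_k,
\]
where $L \leqs {\rm Sym}(\Gamma)$ is an almost simple primitive group with socle $T$. Let $H$ be the stabiliser of $(\gamma,\ldots,\gamma)$, so $(T_{\gamma})^k \leqs H \leqs L_{\gamma} \wr S_k$. Then
\[
\e_0 := \frac{\log|T_{\gamma}|}{\log|\Gamma|} \leqs \e
\]
and in particular $\log|\Gamma| \geqs 1/\e$. Since $\e_0\log\log|\Gamma| \leqs c<1/4$, Lemma \ref{l:part} shows that $L$ is not of partition type. Therefore, Proposition \ref{p:as} gives $1-\PP(L,2) \leqs 2^{-c_4/\e}$. We also have $|L_{\gamma}| \leqs |T_{\gamma}||\Out(T)| \leqs |\Gamma|^{1/2}$, because $|T| \leqs |\Gamma|^2$ and $|\Gamma|$ is large.

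If $\gamma_1,\ldots,\gamma_k$ lie in distinct regular orbits of $L_{\gamma}$, then the stabiliser of $(\gamma_1,\ldots,\gamma_k)$ in $H$ is trivial. Hence
\[
1-\PP(G,2) \leqs k\,(1-\PP(L,2))+k^2\,\frac{|L_{\gamma}|}{|\Gamma|} \leqs k\,2^{-c_4/\e}+k^2\,2^{-1/2\e}.
\]
Now $k \leqs \log n \leqs 2^{c/\e}$ by \eqref{e:logn}. So if $c$ is small, then the right-hand side is at most $2^{-c_7/\e}$ with $c_7=\min\{c_4/2,1/4\}$, and the proof is complete.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:saxl}]
By Theorem \ref{t:main} and transitivity, each vertex has at most $n/\log n$ non-neighbours, including itself. So the non-neighbours of fewer than $\log n$ vertices do not cover $\Omega$.
\end{proof}

We finish with some comments on the sharpness of these results.

\begin{rem}\label{r:sharp}
Let $p$ be an odd prime, set $k=\lceil p\log p \rceil$ and let $H=C_2 \wr C_k$ act monomially on $V=\mathbb{F}_p^k$. This action is irreducible, so $G=V{:}H$ is primitive of degree $n=p^k$. As $p \to \infty$ we have $\log\log n \sim \log p$ and $\log|H| \sim k$, whence $|H|=n^{(1+o(1))/\log\log n}$. A vector with a zero coordinate is fixed by a reflection in $H$, so
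\[
\PP(G,2) \leqs (1-1/p)^k \to 0.
\]

Now let $p \geqs 5$ and take $H={\rm O}_2^{-}(p) \cong D_{2(p+1)}$ acting on $V=\mathbb{F}_p^2$. This is a primitive linear group in which every vector is fixed by a reflection. So $G=V{:}H$ has no base of size two, although $|H|=2(\sqrt{n}+1)$. This shows that $\delta \leqs 1/2$ in Theorem \ref{t:basic}.
\end{rem}

\begin{rem}\label{r:wreath}
The first example in Remark \ref{r:sharp} does have a base of size two when $p$ is large, so it leaves open the possibility that the first conclusion in Theorem \ref{t:basic} holds for all primitive groups. This is true for full wreath products $G=L \wr P$ in product action, where $L \leqs {\rm Sym}(\Gamma)$ is one of the groups in Theorem \ref{t:basic}, not of partition type, and $P$ is transitive of degree $k$.

Indeed, if $\e(G) \leqs \delta$ then both $|L_{\gamma}|$ and $|P|^{1/k}$ are at most $|\Gamma|^{\delta}$. By Theorem \ref{t:basic}, $L_{\gamma}$ has at least $|\Gamma|^{1-\delta}/2$ regular orbits, and this exceeds $48|P|^{1/k}$ when $\delta$ is small. By \cite[Theorem 1.2]{DHM}, there is a colouring of $\{1,\ldots,k\}$ with at most $48|P|^{1/k}$ colours that is preserved by no nontrivial element of $P$. Using the regular orbits of $L_{\gamma}$ as colours, we obtain a base of size two for $G$. This argument does not apply to arbitrary subgroups of $L \wr P$, and the general question remains open.
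\end{rem}

\end{document}
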